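\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Real}{\textrm{\rm Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of radiation-dominated shock profiles of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that strong shocks in radiation hydrodynamics are stable. For the one-dimensional
Euler equations of an ideal gas in equilibrium with black-body radiation, with radiative
diffusion as the only dissipation, every sufficiently strong shock running into a given state
has a profile that is nonlinearly asymptotically orbitally stable, whatever the adiabatic
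exponent. The same holds at any fixed shock strength if radiation pressure dominates gas
pressure sufficiently. For the hyperbolic-elliptic version of the equations, with the gas
pressure neglected, we show that all shock profiles are spectrally stable, for every
amplitude and every coupling strength, with or without a subshock. Both results rest on an
exact energy identity, obtained by writing the radiative flux as a time derivative.
\end{abstract}

\begin{keywords}
Radiative shock, radiation pressure, hyperbolic-elliptic coupled systems, subshock,
large amplitude, spectral stability.
\end{keywords}

\begin{AMS}
35B35 (35L67 76L05 76N15)
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{STABILITY OF RADIATION-DOMINATED SHOCK PROFILES}

\section{Introduction}

Behind a sufficiently strong shock the pressure of thermal radiation exceeds that of the
gas, and the structure of the front is set by the transport of photons \cite{We,ZR}. We
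study such fronts for the following system in Lagrangian coordinates:
\begin{equation}\label{sys}
\begin{aligned}
 v_t-u_x&=0, &\qquad E_t+(pu)_x+q_x&=0,\\
 u_t+p_x&=0, &\qquad -\ell^2q_{xx}+q+\kappa P_x&=0.
\end{aligned}
\end{equation}
Here $v$ is the specific volume, $u$ the velocity, $E=e+\half u^2$ the total energy and $q$
the radiative flux. The radiation pressure $P$, the total pressure $p$ and the internal
energy $e$ depend on $v$ and on the temperature $\theta$ through
\begin{equation}\label{eos}
 P=\sigma\theta^4,\qquad p=P+\frac{R\theta}{v},\qquad e=3Pv+\frac{R\theta}{\gamma-1}.
\end{equation}
The coefficients $\sigma,\kappa>0$, $R,\ell\ge0$ and $\gamma>1$ are constant, which
corresponds to a constant opacity per unit mass, as for Thomson scattering. For $\ell=0$
we have the \emph{equilibrium diffusion} model of radiation hydrodynamics. For $\ell>0$ the
system is hyperbolic-elliptic. Omitting the radiative terms from $p$ and $e$ gives the
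radiative Euler equations, of which Hamer's scalar model \cite{Ha} is a reduction.

Write $W=(v,u,E)$. A \emph{shock} is a triple $(W_-,W_+,m)$, with $m>0$ and $p_+>p_-$, that
satisfies the Rankine--Hugoniot conditions of the Euler equations with speed $-m$. Shocks
facing right are obtained by reflection. A \emph{profile} is a traveling wave
$\bar W(x+mt)$ of \eqref{sys} with $\bar W(\pm\infty)=W_\pm$. We measure the importance of
the gas pressure by
\[
 \varrho:=\frac{R\theta/v}{P},
\]
and consider shocks for which
\begin{align}
 p_+&\ge r\,p_-, &&\text{(strength bounded below),}\tag{A1}\label{A1}\\
 \varrho_-&\le N, &&\text{(any given upstream mixture),}\tag{A2}\label{A2}\\
 \varrho_+&\le\varrho_0, &&\text{(radiation dominates downstream).}\tag{A3}\label{A3}
\end{align}
No upper bound is placed on $p_+/p_-$.

The stability of radiative shocks is well understood for scalar models, where a comparison
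principle is available \cite{KN,Se,Oh}. Lattanzio, Mascia, Nguyen, Plaza and Zumbrun
\cite{LMNPZ} gave a treatment of the scalar case by pointwise Green function bounds, with
the stated aim of reaching systems and large amplitudes. For systems, the results we know
of all require small amplitude. They include the zero-mass result of Lin, Coulombel and
Goudon \cite{LCG}, the extension of \cite{LMNPZ} by Nguyen, Plaza and Zumbrun \cite{NPZ},
and the recent work of Cheng and Eun \cite{CE} on composite waves. Large profiles are known
to exist and may contain a subshock \cite{CGLL,Ma}. The basic obstacle at large amplitude
is to show that the linearized operator has no unstable eigenvalues.

For viscous shocks, Mascia and Zumbrun \cite{MaZ} reduced nonlinear stability to this
spectral question at any amplitude. Humpherys, Lyng and Zumbrun \cite{HLZ} reduced the
question for strong Navier--Stokes shocks to a limiting problem, which Humpherys \cite{Hu}
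recently solved for a range of ratios of heat conduction to viscosity. That theorem
concerns a viscous ideal gas and does not apply to \eqref{sys}.

\subsection{Main results}

Our first result concerns the equilibrium diffusion model.
\medskip

\begin{theorem}\label{thm:main}
Let $\ell=0$ and $R>0$. Given $\gamma>1$, $r>1$ and $N>0$, there is
$\varrho_0=\varrho_0(\gamma,r,N)>0$ such that every shock satisfying
\eqref{A1}--\eqref{A3} is a Lax shock and has a smooth profile $\bar W$, unique up to
translation. This profile is asymptotically orbitally stable. That is, if
$E_0:=|W_0-\bar W|_{L^1\cap H^3}$ is sufficiently small, the solution with data $W_0$
exists for all $t\ge0$ and satisfies
\begin{equation}\label{decay}
\begin{gathered}
 |W(\cdot,t)-\bar W(\cdot+mt-\xi(t))|_{L^s}\le CE_0(1+t)^{-\frac12(1-1/s)},
 \qquad 2\le s\le\infty,\\
 |\xi(t)|+(1+t)^{1/2}|\dot\xi(t)|\le CE_0,
\end{gathered}
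\end{equation}
for some function $\xi$ and some constant $C$ depending on the shock.
\end{theorem}
\medskip

\begin{corollary}\label{cor:strong}
Let $\ell=0$ and $R>0$. For every $\gamma>1$ and every upstream state $W_-$, the conclusion
of Theorem \ref{thm:main} holds for all shocks with $p_+$ sufficiently large.
\end{corollary}
\medskip

The second result concerns the hyperbolic-elliptic system in a radiation-dominated gas,
that is, $\ell>0$ and $R=0$. Then $p=P$, $e=3pv$, and $q$ can be eliminated. We allow the
more general system
\begin{equation}\label{nonloc}
 v_t-u_x=0,\quad u_t+p_x=0,\quad E_t+(pu)_x+b\,(p-K*p)=0,\qquad e=\frac{pv}{\Gamma},
\end{equation}
where $b,\Gamma>0$ and $K$ is an even probability density with finite first moment. System
\eqref{sys} is the case $\Gamma=1/3$, $b=\kappa/\ell^2$, $K(x)=e^{-|x|/\ell}/(2\ell)$.

A profile of \eqref{nonloc} is understood to be a weak solution with $v,p$ bounded away
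from zero and with $p$ nondecreasing and absolutely continuous on each side of $x=0$. It
may jump at $x=0$, and we denote jumps there by $[\,\cdot\,]$. For the kernel of
\eqref{sys}, such a profile exists for every shock and every $b$; see
Section \ref{sec:prof1}.

In the frame of the wave, let $A(x)$ be the Jacobian of the flux $mW+(-u,p,pu)$ along the
profile. A perturbation consists of a function $\hat w=(\hat v,\hat u,\hat E)\in L^2(\R)$,
with pressure variation $\hat p$, and a displacement $\eta\in\C$ of the subshock. We set
$\eta=0$ if there is no subshock. With $e_3=(0,0,1)$, the eigenvalue problem is
\begin{equation}\label{eig}
 \lambda\bigl(\hat w+\eta[\bar W]\delta_0\bigr)+(A\hat w)'
 +b\,(\delta_0-K)*\bigl(\hat p+\eta[p]\delta_0\bigr)\,e_3=0
\end{equation}
in the sense of distributions. The coefficient of $\delta_0$ in \eqref{eig} is the
linearized Rankine--Hugoniot condition. The counterpart of the spectral stability
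condition of \cite{LMNPZ} reads
\begin{equation}\label{D}\tag{D}
 \text{if $\Real\lambda\ge0$ and $\lambda\ne0$, then \eqref{eig} implies
 $(\hat w,\eta)=0$.}
\end{equation}

\begin{theorem}\label{thm:spec}
Let $0<\Gamma\le2$ and $b>0$. Then every profile of \eqref{nonloc}, of any amplitude and
with or without a subshock, satisfies \eqref{D}.
\end{theorem}

\subsection{Discussions}
To our knowledge, Corollary \ref{cor:strong} is the first stability theorem for radiative
shocks of unbounded Mach number in a compressible fluid. Likewise, Theorem \ref{thm:spec}
appears to be the first verification of spectral stability at all amplitudes for a
hyperbolic-elliptic system of gas dynamics. It needs no condition at the sonic point of a
continuous profile.

The results have limits. The threshold $\varrho_0$ comes from a compactness argument and is
not explicit. For $\ell>0$ we prove spectral stability only. Finally, we do not settle the
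large-amplitude problem for an ideal gas with \emph{negligible} radiation pressure, in
which the profile has a Zel'dovich temperature spike. The structure described next is
absent in that regime.

\subsection{The radiative flux as a viscous stress}
When $R=0$, the momentum equation gives $P_x=-u_t$. Hence
$q=\kappa(1-\ell^2\partial_x^2)^{-1}u_t$ is a time derivative, and the modified energy
$\tilde E=E+\kappa(1-\ell^2\partial_x^2)^{-1}u_x$ satisfies $\tilde E_t+(pu)_x=0$, with
\[
 p=\frac1{3v}\Bigl(\tilde E-\half u^2-\kappa(1-\ell^2\partial_x^2)^{-1}u_x\Bigr).
\]
Radiative transport thus acts exactly as a viscosity, nonlocal if $\ell>0$, in a gas
without heat conduction. We estimate this system in integrated variables with weights of
Matsumura--Nishihara and Kawashima--Matsumura type \cite{MN,KM}. The viscous term is
treated by a ground state representation (see, e.g., \cite{FS}), in which the ground state
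is the pressure profile. A similar factorization of the viscous operator is used in
\cite{Hu}. The profile equation then makes the sign of the remaining terms explicit, and
the subshock turns out to be dissipative in the same range of $\Gamma$.

For Theorem \ref{thm:main} we follow the general plan of \cite{HLZ}, namely a
high-frequency bound and a passage to a limit. Here the limit is singular in two ways. The
isothermal sound speed tends to zero, so the hyperbolic part of the system degenerates to a
Jordan block. Also, far upstream the gas pressure need not be small compared with $P$, so
the coefficients do not converge uniformly.

\subsection*{Plan of the paper}
Section \ref{sec:prel} describes the profiles. Section \ref{sec:energy} contains the energy
identity and the proof of Theorem \ref{thm:spec}. Section \ref{sec:ode} sets up the
eigenvalue equations of the diffusion model. Sections \ref{sec:hf} and \ref{sec:bf} exclude
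large and bounded eigenvalues, respectively. Section \ref{sec:nl} completes the proofs of
Theorem \ref{thm:main} and Corollary \ref{cor:strong}.

\section{Preliminaries}\label{sec:prel}

Across a shock and along its profile, $u-mv$ and $v_0:=v+p/m^2$ are constant. By Galilean
invariance we take $u=mv$. We measure $v,u,p,e$ in units of $v_0$, $mv_0$, $m^2v_0$,
$m^2v_0^2$, and rescale time so that $m=1$. For $\ell=0$ we also rescale $x$ and $t$
together so that $\kappa=1$. In the frame of the wave, $\partial_t$ becomes
$\partial_t+\partial_x$, and the profile satisfies
\begin{equation}\label{rayleigh}
 u=v=1-p,\qquad \bigl(e+\half v^2+pv+q\bigr)'=0 .
\end{equation}
From now on $v,p,E,\dots$ denote the profile, and hats denote perturbations.

\subsection{Structure of profiles: the nonlocal system}\label{sec:prof1}
Put
\[
 \beta:=\Gamma b,\qquad \cN f:=\beta\,(f-K*f),\qquad a:=1-(\Gamma+2)p=v-(\Gamma+1)p .
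\]
Since $\Gamma(e+\half v^2+pv)=\half\Gamma+p-\half(\Gamma+2)p^2$, equation \eqref{rayleigh}
becomes
\begin{equation}\label{burgers}
 \bigl(\half a^2\bigr)'+\cN a=0 .
\end{equation}
Thus $a$ is a stationary profile of the scalar radiating gas model, with $a_-=-a_+$. The
Mach numbers in $(1,\infty)$ correspond to the values $a_-\in(0,1)$. For the kernel of
\eqref{sys}, a monotone profile exists for every $a_-$, and it has a subshock exactly when
$a_->\beta\ell/\sqrt2$ \cite{KN,LMS}. Other kernels are treated in \cite{Ch}.

We need only two consequences of \eqref{burgers}. First,
\begin{equation}\label{Np}
 \cN p=-a\,p'\qquad\text{for a.e. }x\ne0 .
\end{equation}
Second, $a^2$ is continuous. So if the subscripts $1$ and $2$ denote the limits at $0^-$
and $0^+$, a subshock satisfies
\begin{equation}\label{sub}
 a_1=-a_2=\half(\Gamma+2)\Delta,\qquad \Delta:=p_2-p_1>0 .
\end{equation}

\subsection{Structure of profiles: the diffusion model}\label{sec:prof2}
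Let $\ell=0$ and $R>0$. In the normalized units $R\theta=\eps P^{1/4}$, where $\eps>0$
depends on the shock, and so $\varrho=\eps P^{-3/4}/v$. Regarding $p$ and $e$ as functions
of $(v,P)$, we write
\begin{equation}\label{coef}
 dp=\alpha\,dP-c^2\,dv,\qquad de+p\,dv=\chi\,dP+H\,dv,
\end{equation}
where
\[
 \alpha=1+\frac\varrho4,\qquad c^2=\frac{\eps P^{1/4}}{v^2},\qquad
 \chi=v\Bigl(3+\frac{\varrho}{4(\gamma-1)}\Bigr),\qquad H=p+3P .
\]
The isothermal sound speed is $c$. The adiabatic sound speed $c_s$ is given by
$c_s^2=c^2+\alpha H/\chi$.

Theorem \ref{thm:main} will be proved by contradiction. Accordingly, we fix $\gamma,r,N$
and a sequence of shocks satisfying \eqref{A1} and \eqref{A2}, with $\varrho_+\to0$. Its
index $n$ is usually omitted. Statements are meant for $n$ large, and constants $C$ do not
depend on $n$.
\medskip

\begin{lemma}\label{lem:prof}
After passing to a subsequence, the following hold.

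{\rm(i)} We have $\eps\to0$ and $p_\pm\to p^0_\pm$, where $0\le p^0_-<3/7$ and
$p_-^0+p_+^0=6/7$.

{\rm(ii)} We have $c_s<1$ at $W_-$ and $c_s>1$ at $W_+$. There is a unique smooth profile
with $p(0)=3/7$. It is increasing, and $p_+-p(x)\le Ce^{-x/C}$ for $x\ge0$.

{\rm(iii)} Along the profile,
\[
\begin{gathered}
 \tfrac38\le\chi\le C,\qquad 1\le\alpha\le C,\qquad |\chi'|+|\alpha'|\le C,\\
 c^2\le C\eps,\qquad |(c^2)'|\le Cc^2,\qquad c^2+H+|H'|+p'\le Cp .
\end{gathered}
\]

{\rm(iv)} The functions $p,\alpha,c^2,\chi,H$ and their first derivatives converge to those
of the limiting profile
\begin{equation}\label{limprof}
 p'=\tfrac72(p-p^0_-)(p^0_+-p),\qquad \alpha=1,\quad c=0,\quad \chi=3v,\quad H=4p .
\end{equation}
The convergence is uniform on each half-line $[x_0,\infty)$, and on $\R$ if $p_-^0>0$.
\end{lemma}
\medskip

\begin{proof}
We have $\eps=\varrho_+v_+P_+^{3/4}\le\varrho_+$. Also
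$P_+=p_+/(1+\varrho_+)>p_+/r>P_-$, so that $R\theta_-<R\theta_+\le\varrho_+p_+$. Since
$e=3pv+\cO(R\theta)$, the Rankine--Hugoniot condition for the energy gives
\[
 (p_+-p_-)\bigl(3-\tfrac72(p_-+p_+)\bigr)=\cO(\varrho_+p_+).
\]
With \eqref{A1} this proves (i). In particular $v_+\ge1/8$.

On the segment $v=1-p$, $p_-\le p\le p_+$, the equation of state determines $P$. There
$c^2\le64\eps$, and $dP/dp=(1-c^2)/\alpha>0$ by \eqref{coef}. Hence
$\varrho\le\varrho_-v_-/v\le8N$, which gives the bounds on $\alpha$ and $\chi$. Moreover
$c^2\le8p$ and $H\le4p$.

Let $\Phi(p)$ be the value of $e+\half v^2+pv$ on the segment minus its value at $W_-$.
Then $\Phi(p_\pm)=0$, and by \eqref{coef}
\begin{equation}\label{Phi}
 \frac{d\Phi}{dp}=\frac{\chi(1-c^2)}{\alpha}-H=\frac\chi\alpha\,(1-c_s^2).
\end{equation}
For $p$ below a small fixed constant, this is at least $1/C$. Above any fixed positive
constant, $P\ge p/(1+8N)$ is bounded below and $\eps\to0$, so $d\Phi/dp-(3-7p)\to0$ in
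$C^1$. Therefore $d\Phi/dp$ changes sign once, near $3/7$, and is bounded away from zero
near $p_\pm$. This gives the inequalities for $c_s$, and
\[
 C^{-1}(p-p_-)(p_+-p)\le\Phi(p)\le C(p-p_-)(p_+-p).
\]
By \eqref{rayleigh}, the profile equation is $P'=\Phi$, that is,
\begin{equation}\label{scalarode}
 p'=\frac{\alpha\,\Phi(p)}{1-c^2}.
\end{equation}
This scalar equation yields (ii) and (iv). Finally, $0<P'\le Cp\le CP$ and $|v'|\le Cp$.
Thus $P$, $v$, $\varrho$ and $c^2$ have bounded logarithmic derivatives, and the rest of
(iii) follows.
\end{proof}

\section{The energy identity and spectral stability}\label{sec:energy}

Throughout, $D:=\lambda+\partial_x$. The next identity is used for both models.
\medskip

\begin{lemma}\label{lem:id}
Let $p>0$ and $V,U,T$ be absolutely continuous on an interval, and let $v=1-p$ and
$a=1-(\Gamma+2)p$. Suppose that, for some function $h$,
\begin{equation}\label{VUT}
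\begin{aligned}
 DV&=U',\\
 v\,DU&=pV'-T'+\Gamma p'U-h,\\
 DT&=-\Gamma pU'+\Gamma p'U .
\end{aligned}
\end{equation}
Define
\[
 \cE:=|V|^2+\frac vp|U|^2+\frac{|T|^2}{\Gamma p^2},\qquad
 F:=|V-U|^2+\frac ap|U|^2+\frac{|T+\Gamma pU|^2}{\Gamma p^2}.
\]
Then
\begin{equation}\label{id}
 F'+2\,(\Real\lambda)\,\cE+\frac{(1-2\Gamma p)\,p'}{p^2}|U|^2+\frac{2p'}{\Gamma p^3}|T|^2
 +\frac2p\,\Real(h\bar U)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the three equations by $2\bar V$, $2\bar U/p$ and $2\bar T/(\Gamma p^2)$, add, and
take real parts. Since $(v/p)'=-p'/p^2$, the terms containing $D$ give
\[
 2\,(\Real\lambda)\,\cE+\cE'+\frac{p'}{p^2}|U|^2+\frac{2p'}{\Gamma p^3}|T|^2 .
\]
The other terms, moved to the left, give
\[
 \Bigl(-2\,\Real(V\bar U)+\frac2p\,\Real(U\bar T)\Bigr)'-\frac{2\Gamma p'}p|U|^2
 +\frac2p\,\Real(h\bar U).
\]
Finally, $F=\cE-2\,\Real(V\bar U)+2\,\Real(U\bar T)/p$ because $a/p=v/p-1-\Gamma$.
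\end{proof}
\medskip

In the rest of this section, $(\hat w,\eta)$ solves \eqref{eig} with $\lambda\ne0$.
\medskip

\begin{lemma}\label{lem:red}
There are functions $V,U,T\in L^2(\R)$, absolutely continuous on each side of $0$ and
tending to zero at $\pm\infty$, that satisfy \eqref{VUT} for $x\ne0$ with $h=\cN U$. They
satisfy $V'=\hat v$, $U'=\hat u$ and $DU=-\hat p$ for $x\ne0$, and
\begin{equation}\label{jumps}
 [V]=[U]=\eta[v],\qquad [T+\Gamma pU]=\Gamma\,[p]\,(U_1+U_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x):=\beta\bigl(\mathbf 1_{x>0}-\int_{-\infty}^xK\bigr)$. Then
$G\in L^1\cap L^\infty$ and $(G*f)'=\cN f$. Put
\[
 \hat q:=\Gamma^{-1}G*(\hat p+\eta[p]\delta_0)\in L^2,\qquad
 (V,U,I):=-\lambda^{-1}(A\hat w+\hat q\,e_3)\in L^2 .
\]
By \eqref{eig}, $(V,U,I)'=\hat w+\eta[\bar W]\delta_0$. So $V,U,I$ are in $H^1$ on each
half-line, with jumps $\eta[v]$, $\eta[v]$, $\eta[E]$. Recall that
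$A\hat w=(\hat v-\hat u,\ \hat u+\hat p,\ \hat E+p\hat u+v\hat p)$.

The first component gives $DV=U'$. Since $[u]=-[p]$, the second gives
$DU=-(\hat p+\eta[p]\delta_0)$ in distributions. Hence $\Gamma\hat q=-D(G*U)$, where
$G*U\in H^1(\R)$. The third component now reads
\[
 D(\Gamma I-G*U)=-\Gamma(p\hat u+v\hat p),\qquad x\ne0 .
\]
Define $T:=\Gamma I-G*U-\Gamma vU$. The last formula and $DU=-\hat p$ give the third
equation of \eqref{VUT}. From $\Gamma\hat E=p\hat v+v\hat p+\Gamma v\hat u$ we get
\[
 T'=pV'+v\hat p+\Gamma p'U-\cN U,
\]
which is the second equation.

It remains to compute the jump of $T+\Gamma pU=\Gamma I-G*U+\Gamma(1-2v)U$. The
Rankine--Hugoniot condition gives $[E]=-[pv]=-[v](1-v_1-v_2)$, while
\[
 [(1-2v)U]=\eta[v](1-v_1-v_2)-[v](U_1+U_2).
\]
Since $[I]=\eta[E]$ and $[v]=-[p]$, we obtain \eqref{jumps}.
\end{proof}
\medskip

\begin{lemma}[Dissipation at the subshock]\label{lem:sub}
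With $\Delta=[p]\ge0$,
\[
 F_1-F_2\ge\frac{(2-\Gamma)\Delta}{2}\Bigl(\frac{|U_1|^2}{p_1}+\frac{|U_2|^2}{p_2}\Bigr).
\]
\end{lemma}

\begin{proof}
If $\Delta=0$, then $F$ is continuous. Let $\Delta>0$, $Z:=T+\Gamma pU$ and
$\Sigma:=|U_1|^2/p_1+|U_2|^2/p_2$. By \eqref{jumps} and two applications of the
Cauchy--Schwarz inequality,
\[
 \frac{|Z_2|^2}{p_2^2}\le\frac{|Z_1|^2}{p_1^2}
 +\frac{\Gamma^2\Delta^2|U_1+U_2|^2}{p_2^2-p_1^2}
 \le\frac{|Z_1|^2}{p_1^2}+\Gamma^2\Delta\,\Sigma .
\]
Since $V-U$ is continuous, \eqref{sub} gives
$F_1-F_2\ge\half(\Gamma+2)\Delta\Sigma-\Gamma\Delta\Sigma$.
\end{proof}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $g:=U/p\in L^2$. Expanding the square below and using $\int K=1$, we find
\[
 2\,\Real\int\cN(pg)\,\bar g\,dx
 =\beta\iint K(x-y)\,p(y)\,|g(x)-g(y)|^2\,dx\,dy+\int(\cN p)\,|g|^2\,dx .
\]
By \eqref{Np}, the last integrand equals $-ap'|U|^2/p^2$. Moreover,
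\begin{equation}\label{key}
 1-2\Gamma p-a=(2-\Gamma)\,p .
\end{equation}
All terms of \eqref{id} are integrable, because $p'\in L^1$ and $U,T$ are bounded.
Integrating \eqref{id} over both half-lines therefore gives
\begin{equation}\label{total}
\begin{aligned}
 2\,(\Real\lambda)\int\cE\,dx&+(F_1-F_2)
 +\int_{x\ne0}p'\Bigl(\frac{2-\Gamma}{p}|U|^2+\frac{2}{\Gamma p^3}|T|^2\Bigr)dx\\
 &+\beta\iint K(x-y)\,p(y)\,|g(x)-g(y)|^2\,dx\,dy=0 .
\end{aligned}
\end{equation}
For $\Real\lambda\ge0$ and $\Gamma\le2$ every term is nonnegative, by Lemma \ref{lem:sub}.
So the double integral vanishes, and $g(\cdot+z)=g$ for some $z\ne0$. As $g\in L^2$, we
have $U=0$. Then $\eta=0$ by \eqref{jumps}, and $DV=0$ on $\R$, which forces $V=0$. Thus
$\hat v=\hat u=\hat p=0$, and hence $\hat E=0$.
\end{proof}

\section{The eigenvalue equations of the diffusion model}\label{sec:ode}

We return to the sequence of Section \ref{sec:prof2}.

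\subsection{Integrated variables}
Let $j:=\hat P$. By \eqref{coef}, $\hat p=\alpha j-c^2\hat v$ and
$\hat E-v\hat u+p\hat v=\chi j+H\hat v$. The eigenvalue equations are
\begin{equation}\label{eig2}
 D\hat v=\hat u',\qquad D\hat u=-\hat p',\qquad D\hat E+(p\hat u+v\hat p)'=j'' .
\end{equation}
For an $L^2$ solution, the last equation shows that $j\in H^1$. If $\lambda\ne0$, the
functions
\[
 V:=\frac{\hat u-\hat v}\lambda,\qquad U:=-\frac{\hat u+\hat p}\lambda,\qquad
 I:=\frac{j'-\hat E-p\hat u-v\hat p}\lambda
\]
are therefore $L^2$ primitives of $\hat v,\hat u,\hat E$. Set
\[
 X:=V-U,\qquad S:=I-vU+(p-H)V,\qquad J:=j-HU .
\]
Direct substitution gives
\begin{equation}\label{lamS}
 \lambda S=j'-\chi j-H\hat u,
\end{equation}
and shows that $Y:=(X,U,S,J)^\top$ satisfies
\begin{equation}\label{ode}
\begin{aligned}
 X'&=-\lambda V, &\qquad S'&=\chi j+p'(U+V)-H'V,\\
 (1-c^2)U'&=-\lambda(U+c^2V)-\alpha j, &\qquad J'&=\lambda S+\chi j-H'U,
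\end{aligned}
\end{equation}
where $V=X+U$ and $j=J+HU$. We write this system as $Y'=\A(x,\lambda)Y$. It also makes
sense for $\lambda=0$ and for the limiting profile \eqref{limprof}. A nonzero eigenfunction
gives a nonzero solution $Y\in L^2$.

\subsection{Asymptotic behavior}
At an end state $p'=H'=0$. With $d:=\lambda+\mu$, the eigenvalues $\mu$ of
$\A_\pm(\lambda):=\A(\pm\infty,\lambda)$ are the roots of the quartic
\[
 \pi(\mu):=\chi d\,(d^2-c_s^2\mu^2)-\mu^2(d^2-c^2\mu^2).
\]
The matrix $\A_\pm(0)$ has rank one, and its nonzero eigenvalue is
$\chi(1-c_s^2)/(1-c^2)$.
\medskip

\begin{lemma}\label{lem:roots}
Let $0\le c<\min\{1,c_s\}$, $\Real\lambda\ge0$ and $\lambda\ne0$. Then $\pi$ has exactly
one root $\mu(\lambda)$ with positive real part, and it is simple. There is no imaginary
root, except for the simple root $-\lambda$ when $c=0$ and $\Real\lambda=0$. As
$|\lambda|\to\infty$, we have $\mu(\lambda)=\sqrt{\chi\lambda}\,(1+o(1))$, uniformly for
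coefficients as in Lemma \ref{lem:prof}.
\end{lemma}
\medskip

\begin{proof}
We have $\pi(0)=\chi\lambda^3\ne0$. For $\mu=i\tau$ with $\tau\in\R\setminus\{0\}$, the
equation $\pi=0$ reads
\[
 \chi d^3+\tau^2d^2+\chi c_s^2\tau^2d+c^2\tau^4=0 .
\]
If $c>0$, the Routh--Hurwitz criterion gives $\Real\lambda=\Real d<0$. If $c=0$, then $d$
is a simple factor of $\pi$, and the remaining cubic has no imaginary root, for the same
reason. In both cases the number of roots with positive real part is independent of
$\lambda$. Rescaling $\mu$ by $|\lambda|^{1/2}$ and by $|\lambda|$, we see from Rouch\'e's
theorem that for large $|\lambda|$ the four roots are asymptotic to $\pm\sqrt{\chi\lambda}$
and $-\lambda/(1\pm c)$.
\end{proof}
\medskip

\begin{lemma}\label{lem:left}
Suppose also that $c_s>1$, and set $\mu(0):=0$. Then $\A_+(\lambda)$ has a left eigenvector
$l\ne0$ for $\mu(\lambda)$ such that $\mu$ and $l$ are jointly continuous in the
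coefficients and in $\lambda$, for $\Real\lambda\ge0$. For $\lambda=0$, $c=0$ and
$\alpha=1$ it is given by
\begin{equation}\label{l0}
 lY=J+(c_s-1)S+\chi c_sU .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\lambda w$. As $\lambda\to0$, $\lambda^{-3}\pi$ tends to
$\chi(1+w)\bigl((1+w)^2-c_s^2w^2\bigr)$, which has the simple root $w=1/(c_s-1)$. The
corresponding root of $\pi$ is positive for small $\lambda>0$. It is never imaginary for
small $\lambda\ne0$ with $\Real\lambda\ge0$, by Lemma \ref{lem:roots}, so it equals
$\mu(\lambda)$. Hence $k:=\lambda/\mu(\lambda)$ extends continuously to $\lambda=0$, with
value $c_s-1$. Let $z:=1+k\ne0$ and $\zeta:=(\chi z-\mu)/\alpha$, and define
\[
 lY:=J+kS+\zeta\Bigl((1-c^2)U-\frac{kc^2}{z}X\Bigr).
\]
By \eqref{ode}, $l\,(\A_+-\mu)Y=\mu\bigl(H-\zeta(z-c^2/z)\bigr)U$. This vanishes, because
for $\mu\ne0$ we have $\pi(\mu)=\alpha\mu^3\bigl(\zeta(z^2-c^2)-Hz\bigr)$.
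\end{proof}

\section{High--frequency estimate}\label{sec:hf}

The bound of this section is uniform as $c\to0$.
\medskip

\begin{proposition}\label{prop:hf}
There is $\lambda_*$, independent of $n$, such that \eqref{eig2} has no nonzero $L^2$
solution with $\Real\lambda\ge0$ and $|\lambda|\ge\lambda_*$.
\end{proposition}
\medskip

\begin{proof}
Let $\omega:=\delta|\lambda|^{1/2}$, where $\delta\in(0,1/4]$ is fixed below, and let
$\|f\|:=|e^{-\omega x}f|_{L^2}$. We take $|\lambda|$ so large that $\omega\ge1$. By Lemma
\ref{lem:roots} and $\chi\ge3/8$, we have $\Real\mu(\lambda)\ge0.4\,|\lambda|^{1/2}$ at
$-\infty$, and the other roots have negative real part. So an eigenfunction and its
derivative have finite norm $\|\cdot\|$.

Differentiate \eqref{lamS}, and use \eqref{ode} together with $\lambda V=\hat u-\hat v$ and
$\lambda(U+V)=-\hat v-\hat p$. By Lemma \ref{lem:prof}(iii), this gives
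\[
 j''-\lambda\chi j=\chi j'+(H\hat u)'+\cO(|j|+|\hat u|+|\hat v|).
\]
Multiply by $e^{-2\omega x}\bar j$ and integrate by parts. Put
$\Theta:=\|j'\|+|\lambda|^{1/2}\|j\|$. Since $\Real\lambda\ge0$,
\[
 \Theta^2\le C\,\bigl|\,\|j'\|^2+\lambda\|\chi^{1/2}j\|^2\bigr|
 \le C(\delta+|\lambda|^{-1/2})\Theta^2
 +C\Theta\bigl(\|\hat u\|+|\lambda|^{-1/2}\|\hat v\|\bigr).
\]
Fix $\delta$ small. For large $|\lambda|$ we then have
$\Theta\le C(\|\hat u\|+|\lambda|^{-1/2}\|\hat v\|)$.

Next, $D(\hat v-\hat u)=-\lambda\hat u$. Multiplying by
$e^{-2\omega x}\overline{(\hat v-\hat u)}$ and integrating gives
$\omega\|\hat v-\hat u\|\le|\lambda|\,\|\hat u\|$. Therefore
\begin{equation}\label{hf1}
 \Theta+|\lambda|^{-1/2}\|\hat v\|\le C\|\hat u\| .
\end{equation}

Finally, let $f:=|\hat u|^2+c^2|\hat v|^2$ and
$\tilde f:=f-2c^2\,\Real(\hat v\,\bar{\hat u})$. Then $\tilde f\ge(1-c)f\ge f/2$. The first
two equations of \eqref{eig2} give
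\[
 \tilde f'+2\,(\Real\lambda)f=(c^2)'|\hat v|^2-2\,\Real\bigl((\alpha j)'\,\bar{\hat u}\bigr).
\]
Integrate against $e^{-2\omega x}$, and use $|(c^2)'|\le Cc^2$ and \eqref{hf1}. We obtain
\[
 (\omega-C)\bigl(\|\hat u\|^2+\|c\hat v\|^2\bigr)\le C\Theta\|\hat u\|\le C\|\hat u\|^2 .
\]
For large $|\lambda|$ this forces $\hat u=0$. Then $\hat v=j=0$ by \eqref{hf1}, and so
$\hat E=0$.
\end{proof}

\section{Bounded frequencies}\label{sec:bf}

Suppose that for infinitely many $n$ there is an eigenvalue $\lambda_n\ne0$ with
$\Real\lambda_n\ge0$. Normalize the corresponding solution of \eqref{ode} by $|Y_n(0)|=1$.
By Proposition \ref{prop:hf} and Lemma \ref{lem:prof}(iv), we may assume that
$\lambda_n\to\lambda$ and that $Y_n\to Y$ locally uniformly. Here $Y\not\equiv0$ solves
\eqref{ode} for the limiting profile \eqref{limprof}. The value $\lambda=0$ is allowed. We
write $\A_n(x)$ and $\A(x)$ for the coefficient matrices at $\lambda_n$ and $\lambda$.

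We first determine the behavior of $Y$ at both ends, and then derive a contradiction. We
use two standard facts about linear systems whose coefficients converge exponentially to a
constant matrix \cite[Chapter IV]{Co}. The exponential growth rate of any nonzero solution
is the real part of an eigenvalue of the limit. If the imaginary eigenvalues are
semisimple, the bounded solutions of the system and of its limit are in linear bijection,
and corresponding solutions have difference tending to zero.

\subsection{The upstream end}

\begin{lemma}\label{lem:up}
The solution $Y$ decays exponentially as $x\to-\infty$.
\end{lemma}
\medskip

\begin{proof}
We claim that there are $\nu,L>0$ and a Hermitian form $Q$ on $\C^4$, positive on some
vector, such that for $n$ large every solution of $y'=\A_ny$ satisfies
\begin{equation}\label{cone}
 Q(y)'-\nu\,Q(y)\ge C^{-1}|y|^2,\qquad x\le-L .
\end{equation}

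Suppose first that $p^0_->0$. Then $\A(-\infty)$ has one eigenvalue with positive real
part, and the others have nonpositive real part. This holds also for $\lambda=0$, because
$c_s<1$. Choose $\nu/2$ strictly between $0$ and that real part. Lyapunov's theorem,
applied to the stable and unstable blocks of $\A(-\infty)-\nu/2$, gives \eqref{cone} for
the constant matrix $\A(-\infty)$. The inequality persists for $L$ and $n$ large, since
$\A_n\to\A$ uniformly.

Now suppose that $p^0_-=0$. For $x\le-L$ we have $p_n(x)\le p_n(-L)$, which is small when
$L$ and $n$ are large. By Lemma \ref{lem:prof}(iii), system \eqref{ode} is then a uniformly
small perturbation of
\[
 X'=-\lambda_n(X+U),\quad U'=-\lambda_nU-\alpha J,\quad S'=\chi J,\quad
 J'=\lambda_nS+\chi J .
\]
Here $\alpha$ and $\chi$ are bounded, but need not be close to constants. Take $\nu=3/8$
and
\[
 Q:=\Real(J\bar S)-\half|S|^2-\delta|U|^2-\delta^2|X|^2 .
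\]
For the displayed system,
$\bigl(\Real(J\bar S)-\half|S|^2\bigr)'=(\Real\lambda_n)|S|^2+\chi|J|^2$. Hence
\[
\begin{aligned}
 Q'-\nu Q\ge{}&\nu\bigl(|J|^2-|J||S|+\half|S|^2\bigr)
 +\delta\bigl(\nu|U|^2-2\alpha|J||U|\bigr)\\
 &+\delta^2\bigl(\nu|X|^2-2|\lambda_n||X||U|\bigr).
\end{aligned}
\]
The right side is uniformly positive definite for a small fixed $\delta$. This proves the
claim.

Inequality \eqref{cone} holds for the constant matrix $\A_n(-\infty)$ as well, and it
persists if $\nu$ is increased slightly. Starting from a vector on which $Q>0$, we see that
$\A_n(-\infty)$ has an eigenvalue with real part greater than $\nu/2$. By Lemma
\ref{lem:roots} its other eigenvalues have negative real part. Since $Y_n\in L^2$, it
follows that $e^{-\nu x}|Y_n|^2\to0$ as $x\to-\infty$. Integrating \eqref{cone} now gives
\[
 \int_{-\infty}^{-L}e^{-\nu x}|Y_n|^2\,dx\le Ce^{\nu L}Q(Y_n(-L))\le C .
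\]
The same bound holds for $Y$. As $\A$ is bounded, pointwise exponential decay follows.
\end{proof}

\subsection{The downstream end}

\begin{lemma}\label{lem:down}
As $x\to+\infty$, $Y$ is bounded and $U'\to0$. If $\lambda\ne0$, then $U\to0$. If
$\lambda=0$, then $Y$ converges, and its limit satisfies $S=\chi c_sU$.
\end{lemma}
\medskip

\begin{proof}
Let $\mu_n,l_n$ be given by Lemma \ref{lem:left} for $\A_n(+\infty)$, and let $\mu,l$ be
their limits. Put $B_n:=\A_n(+\infty)-\mu_n$. These matrices are uniformly bounded, and
their eigenvalues have nonpositive real part. By triangularization,
$|e^{sB_n}|\le C(1+s)^3$ for $s\ge0$. Also $|\A_n(x)-\A_n(+\infty)|\le Ce^{-x/C}$ for
$x\ge0$. Therefore the Volterra equation
\[
 \psi_n(x)=l_n+\int_x^\infty\psi_n(s)\bigl(\A_n(s)-\A_n(+\infty)\bigr)e^{(s-x)B_n}\,ds,
 \qquad x\ge0,
\]
has a unique bounded solution. Its Neumann series converges uniformly in $n$, so $\psi_n$
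converges to the solution $\psi$ of the limiting equation, and $\psi(+\infty)=l\ne0$.

Since $l_nB_n=0$, we have $\psi_n'=-\psi_n(\A_n-\mu_n)$. Thus $e^{-\mu_nx}\psi_nY_n$ is
constant. The constant is zero, because $\Real\mu_n>0$ and $Y_n$ is bounded. In the limit,
$\psi Y\equiv0$.

Let $\lambda\ne0$. By Lemma \ref{lem:roots}, the solutions of the limiting system that are
bounded at $+\infty$ form a space of dimension three. They are annihilated by $\psi$, since
$\Real\mu>0$, and so they are exactly the solutions annihilated by $\psi$. Hence $Y$ is
asymptotic to a bounded solution of the constant system. The only such mode that may fail
to decay is $(e^{-\lambda x},0,0,0)^\top$. Thus $U,j\to0$, and $U'=-\lambda U-j\to0$.

Let $\lambda=0$. Then $\A(+\infty)$ has rank one and its nonzero eigenvalue is negative. So
$Y$ converges to a vector in its kernel, which means that $j\to0$ and $U'=-j\to0$. The
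limit satisfies $lY=0$ and $J=-HU=-\chi c_s^2U$. By \eqref{l0}, this gives $S=\chi c_sU$.
\end{proof}

\subsection{The limiting problem}

\begin{proposition}\label{prop:lim}
Let $0\le p_-^0<3/7$ and $\Real\lambda\ge0$. A solution of \eqref{ode} for the profile
\eqref{limprof} that has the properties in Lemmas \ref{lem:up} and \ref{lem:down} vanishes
identically.
\end{proposition}
\medskip

\begin{proof}
Put $\Gamma=1/3$ and $T:=\Gamma(S+3pV+U')$. With the coefficients \eqref{limprof}, system
\eqref{ode} gives $DV=U'$, $DU=-j$, and
\[
 S'=3vj+p'U-3p'V,\qquad \lambda S=j'-3vj-4pU' .
\]
Substituting these relations, we find that $(V,U,T)$ solves \eqref{VUT} with
$h=-\Gamma U''$. The profile satisfies $\Gamma p''=ap'$, and with $g=U/p$ we have
\[
 2\,\Real(U''\bar g)=(p|g|^2)''+p''|g|^2-2p|g'|^2 .
\]
By \eqref{id} and \eqref{key}, the function $\cF:=F-\Gamma(|U|^2/p)'$ therefore satisfies
\begin{equation}\label{mono}
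 -\cF'=2\,(\Real\lambda)\,\cE+\frac{(2-\Gamma)p'}{p}|U|^2+\frac{2p'}{\Gamma p^3}|T|^2
 +2\Gamma p|g'|^2\ge0 .
\end{equation}

We show that $\cF(-\infty)=0$. This is clear if $p_-^0>0$. If $p^0_-=0$, then $p$ and $p'$
are comparable to $e^{3x}$ as $x\to-\infty$, and $\pi(\mu)=d^2(3d-\mu^2)$ there. The only
root with positive real part is $\frac32+(\frac94+3\lambda)^{1/2}$, whose real part is at
least $3$. So $|Y|+|U'|=\cO(e^{2x})$. Then $DT=\cO(e^{5x})$ by \eqref{VUT}, and since
$T(-\infty)=0$, we get $T=\cO(e^{5x})$. Thus every term of $\cF$ tends to zero.

Next we show that $\cF(+\infty)\ge0$. By Lemma \ref{lem:down}, $\cF-F\to0$. If
$\lambda\ne0$, then $U\to0$, and the terms of $F$ other than $a|U|^2/p$ are nonnegative. If
$\lambda=0$, we evaluate at $+\infty$, where $S=3vc_sU$ and $(1+\Gamma)p=vc_s^2$. There
\[
 Z:=T+\Gamma pU=pX+vc_s(1+c_s)U,\qquad a=v(1-c_s^2).
\]
By the Cauchy--Schwarz inequality,
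\[
 |X|^2+\frac{|Z|^2}{\Gamma p^2}\ge\frac{|Z-pX|^2}{(1+\Gamma)p^2}=\frac vp(1+c_s)^2|U|^2 .
\]
Hence $F(+\infty)\ge2(v/p)(1+c_s)|U|^2\ge0$.

Thus $\cF\equiv0$, and \eqref{mono} gives $U=T=0$. Then $j=-DU=0$ and $DV=0$. Since $V$
decays at $-\infty$, it vanishes. Finally $S=J=0$.
\end{proof}
\medskip

Proposition \ref{prop:lim} contradicts $Y\not\equiv0$. We have proved the following.
\medskip

\begin{corollary}\label{cor:spec}
For $n$ large, \eqref{eig2} has no nonzero $L^2$ solution with $\Real\lambda\ge0$ and
$\lambda\ne0$.
\end{corollary}

\section{Nonlinear analysis}\label{sec:nl}

We use the following theorem, which places no restriction on the amplitude.
\medskip

\begin{theorem}[\cite{MaZ}]\label{thm:MaZ}
Let $\bar W$ be a stationary Lax shock profile of a system
$W_t+f(W)_x=(B(W)W_x)_x$ with smooth coefficients, where the upper block of rows of $B$
vanishes and its lower right block is invertible. Assume the following.

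{\rm(H1)} After a smooth change of unknown the system reads
$A^0w_t+A^1w_x=(\tilde Bw_x)_x+\tilde g$. Here $A^0,A^1$ are symmetric, $A^0$ is block
diagonal and positive, $\tilde B=\mathrm{diag}(0,\tilde b)$ with $\tilde b>0$, and
$\tilde g=(0,\cO(|w_x|^2))$.

{\rm(H2)} Along the profile, the eigenvalues of $(A^0_{11})^{-1}A^1_{11}$ have constant
multiplicity, are nonzero, and are all of one sign.

{\rm(H3)} The eigenvalues of $df(W_\pm)$ are real, simple and nonzero, and no eigenvector
of $df(W_\pm)$ lies in the kernel of $B(W_\pm)$.

{\rm(D1)} The linearized operator has no $L^2$ eigenvalue in
$\{\Real\lambda\ge0\}\setminus\{0\}$.

{\rm(D2)} The profile is a transversal connection of the traveling wave equation.

{\rm(D3)} The outgoing eigenvectors of $df(W_\pm)$ and the vector $W_+-W_-$ form a basis.

\noindent Then solutions with $E_0=|W_0-\bar W|_{L^1\cap H^3}$ small exist globally and
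satisfy \eqref{decay}, with $m=0$.
\end{theorem}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem were false, there would be a sequence of shocks as in Section
\ref{sec:prof2}, each violating its conclusion. For $n$ large, Lemma \ref{lem:prof} gives
the profile. It also gives the Lax inequalities, since the characteristic speeds in the
frame of the wave are $1-c_s$, $1$ and $1+c_s$. We check the hypotheses of Theorem
\ref{thm:MaZ}.

The diffusion acts only in the energy equation, and $\partial P/\partial E>0$. In the
variables $w=(v,u,\theta)$, the relation $e_v+p=\theta p_\theta$ gives
\[
\begin{gathered}
 c^2(v_t+v_x)-c^2u_x=0,\qquad u_t+u_x-c^2v_x+p_\theta\theta_x=0,\\
 \frac{e_\theta}\theta(\theta_t+\theta_x)+p_\theta u_x
 =\Bigl(\frac{P_\theta}\theta\,\theta_x\Bigr)_x+\frac{P_\theta}{\theta^2}\,\theta_x^2 .
\end{gathered}
\]
This is (H1). The eigenvalues in (H2) are $1\pm c$, and $0<c<1$. The kernel of $B$ is
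$\{d\theta=0\}$. It contains no acoustic eigenvector because $p_\theta>0$, and it does not
contain the entropy eigenvector because $c>0$. So (H3) holds.

Condition (D1) is Corollary \ref{cor:spec}. Condition (D2) holds because the scalar
equation \eqref{scalarode} has a nondegenerate source at $p_-$ and a nondegenerate sink at
$p_+$.

The outgoing eigenvectors are those of $df(W_+)$ with eigenvalues $1$ and $1+c_s$. So (D3)
says that the left eigenvector for $1-c_s$ at $W_+$, namely
\[
 dp-c_s\,du=\frac\alpha\chi\,(dE-u\,du+p\,dv)-c_s^2\,dv-c_s\,du,
\]
does not annihilate $W_+-W_-$. Let $\Delta:=p_+-p_-$. By the Rankine--Hugoniot conditions,
$dv$ and $du$ take the value $-\Delta$ on $W_+-W_-$, and $dE-u\,du+p\,dv$ takes the value
$-\Delta^2$. The left eigenvector thus takes the value
\[
 \Delta\bigl(c_s+c_s^2-\alpha\Delta/\chi\bigr).
\]
This is positive, because $c_s^2\ge\alpha H/\chi$ and $H\ge p_+>\Delta$.

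Theorem \ref{thm:MaZ} therefore applies for $n$ large, which is a contradiction.
\end{proof}
\medskip

\begin{proof}[Proof of Corollary \ref{cor:strong}]
We return to physical units. Let $k_0:=\max\{3,1/(\gamma-1)\}$, so that $e\le k_0pv$. The
Hugoniot relation
\[
 e_+-e_-=\half(p_++p_-)(v_--v_+)
\]
then gives $v_+\ge v_-/(1+2k_0)$. Hence $p_+\to\infty$ forces $\theta_+\to\infty$, and
$\varrho_+=R/(\sigma v_+\theta_+^3)\to0$. Theorem \ref{thm:main} applies with $r=2$ and
$N=\varrho_-$.
\end{proof}

\end{document}
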